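# Cooling of a dilute gas of inelastic rods: absence of collapse and bounds on the energy decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a one-dimensional gas of rods whose collisions exchange energy with internal vibrations, so that the coefficient of restitution is random. Simulations by Aspelmeier, Giese and Zippelius indicated that this gas avoids inelastic collapse and that, with damped vibrations, its energy decays as $t^{-2}$. We prove that collapse has probability zero for every number of rods, all masses and lengths, every damping rate and every initial state. The proof extends to every collision law that obeys detailed balance and has a high-temperature limit. For the damped gas with neighbours of unequal length, the mean energy is at most $Ct^{-2}$, however inelastic the collisions are. This exponent is attained for weak inelasticity. A matching lower bound at all times is false in general, as we show for a ring of three rods.

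## I. Introduction

In Ref. [1], called I below, Aspelmeier, Giese and Zippelius simulated a gas of elastic rods on a ring, using the stochastic collision law of Refs. [2]. They reported that fluctuations of the coefficient of restitution $\epsilon$ suppress inelastic collapse, that is, infinitely many collisions in finite time. With damped vibrations they also observed Haff's law [3], $E(t)\propto t^{-2}$. Longer simulations with an approximate collision law followed [4]. Here we establish the absence of collapse and determine in what sense Haff's law holds.

Collapse cannot be excluded one collision at a time, because any finite run of collisions may be strongly dissipative. Our argument rests on a budget: a collapsing cluster can exchange only a fixed total impulse. It must therefore lose its energy through a bounded number of hard collisions, and it fails to collapse if these happen to be nearly elastic. This has a fixed positive probability at every stage. The same budget controls how much energy the vibrations can give back, which leads to the cooling law.

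Collapse at constant $\epsilon$ was studied in Refs. [5]. Benedetto and Caglioti [6] constructed collapsing configurations of $N$ particles and bounded the critical $\epsilon$. The three-particle system is understood on the line and on the ring [7]. For four particles the collision sequences are still being classified; Ref. [8] also reviews the field.

Several mechanisms are known to prevent collapse. Goldman et al. [9] treated three particles whose slow collisions become elastic. Luding and McNamara [10] switch off dissipation for rapidly repeated collisions. Dolmaire and Velázquez [11] proved global existence for almost all initial data when each sufficiently energetic collision removes a fixed amount of energy. Random restitution has also been used to model heated gases [12]. None of these works gives a theorem for the model of I, in which arbitrarily slow collisions can remain inelastic.

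Haff's law has been proved for the homogeneous Boltzmann equation [13] and, in the limit of weak dissipation, for two disks on a torus [14]. We know of no earlier proof of a $t^{-2}$ bound for a finite gas that repeatedly approaches collapse. Our constants depend on $N$, so there is no conflict with the $t^{-2/3}$ decay reported for the infinite gas [15].

Section II defines the model and derives the estimates we need for one collision. Section III proves the absence of collapse. Section IV treats cooling with damping, and Sec. V lists what remains open.

## II. Markovian dynamics of the rods

### A. Two-particle collisions

Consider two rods with length ratio $\gamma\in(0,1]$, reduced mass $\mu$, approach speed $u>0$ and bath temperature $T$. Put

$$\beta=\frac{\mu u^2}{2T},\qquad \sigma=(2\beta)^{-1/2},\qquad \Gamma_1=1+\gamma,\qquad \Gamma_2=1+\frac1\gamma .$$

Then $1<\Gamma_1\le2$ and $1/\Gamma_1+1/\Gamma_2=1$.

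The thermal noise of I is $\sigma Q$ with $Q=Q_1+Q_2$. The $Q_j$ are independent, continuous, stationary Gaussian processes of period $\Gamma_j$, and $Q_j(\tau)-Q_j(0)$ is a standard Brownian bridge on $[0,\Gamma_j]$. Write $X(\tau)=\tau+\sigma Q(\tau)$.

The hard-core equation of I says that the rescaled impulse $w$ is continuous and nondecreasing, that the gap

$$G(\tau)=\tau_0-X(\tau)+F(\tau),\qquad F(\tau)=\sum_{n\ge0}w(\tau-n\Gamma_1)+\sum_{n\ge1}w(\tau-n\Gamma_2) \tag{1}$$

is nonnegative, and that $w$ grows only when $G=0$. The rods start far apart, so $\tau$ runs over the whole line. We have $w=0$ up to the first time $\tau_1$ at which $X=\tau_0$, and afterwards $w$ is determined on successive intervals of length $\Gamma_1$.

The coefficient of restitution is $\epsilon=W-1$, where $W=w(\infty)$. By stationarity its law $P_\beta$ does not depend on $\tau_0$.

**Lemma 1.** *For every realization of the noise:*

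*(a) $W\ge X(\tau_1+s)-X(\tau_1)$ for $0\le s\le\Gamma_1$;*

*(b) $W\le k\Gamma_1+\sigma\max_\tau[Q_2(\tau)-Q_2(\tau-k\Gamma_1)]$ for $k=1,2,\dots$;*

*(c) $\epsilon>0$.*

*Proof.* (a) For these $s$ we have $F(\tau_1+s)=w(\tau_1+s)\le W$. Now use $G\ge0$.

(b) If $G(\tau)=0$, then $G(\tau)\le G(\tau-k\Gamma_1)$. Since $Q_1$ has period $\Gamma_1$,

$$w(\tau)\le F(\tau)-F(\tau-k\Gamma_1)\le k\Gamma_1+\sigma[Q_2(\tau)-Q_2(\tau-k\Gamma_1)].$$

Take the supremum over the contact times.

(c) For any $d>0$, Dirichlet's approximation theorem gives integers $k_1,k_2\ge1$ with $|k_1\Gamma_1-k_2\Gamma_2|\le d$. Let $s=\min_j k_j\Gamma_j$, so that $s=s/\Gamma_1+s/\Gamma_2\ge k_1+k_2-d$. At most $k_1+k_2-1$ terms of $F(\tau_1+s)$ are nonzero. Hence

$$(k_1+k_2-1)W\ge k_1+k_2-d+\sigma[Q(\tau_1+s)-Q(\tau_1)].$$

The bracket tends to zero with $d$, by periodicity and uniform continuity. Thus $W>1$. ∎

Taking $s=\Gamma_1$ in (a) and $k=1$ in (b) gives

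$$|\epsilon-\gamma|\le\sigma\Omega,\qquad \Omega=\max Q_2-\min Q_2 . \tag{2}$$

The same choice recovers two facts noted in I: $\epsilon=\gamma$ for cold rods, and $\epsilon=1$ whenever $\gamma=1$.

### B. Bounds on the transition probability

We do not need $P_\beta$ itself, only three estimates. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

**Lemma 2.** *For every $\gamma\in(0,1]$:*

*(a) $\liminf_{\beta\to0}P_\beta(\epsilon\ge1)\ge1/3$.*

*(b) For all $\eta,b>0$, $\inf_{\beta\ge b}P_\beta(|\epsilon-\gamma|\le\eta)>0$. Also $P_\beta(|\epsilon-\gamma|>\eta)\le C/(\eta^2\beta)$.*

*(c) $P_\beta(1+\epsilon>z)\le C\beta^{-2}z^{-5}$ for $z\ge4$.*

*Proof.* (a) We may assume $\gamma<1$. A common period $k_1\Gamma_1=k_2\Gamma_2$ equals $k_1+k_2$, so there is none smaller than 3. Let $\mathbb T$ be the closure of the orbit $(\tau \bmod\Gamma_1,\ \tau\bmod\Gamma_2)$. It is a circle or a torus, on which the flow is minimal.

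A continuous Gaussian process on a compact metric space, whose increments between distinct points have positive variance, almost surely has a unique maximizer [16]. This applies to $Q$ on $\mathbb T$. Fix such a realization, with maximum $Q^*$, and fix $0<\eta<1$.

By compactness there is $a>0$ such that no two times with $Q\ge Q^*-a$ differ by an amount in $[\eta,3-\eta]$. By minimality there is $R$ such that every interval of length $R$ contains a time with $Q\ge Q^*-a/2$.

Call $\tau$ a record if $X(\tau)\ge X(s)$ for all $s\le\tau$. Comparison with $[\tau-R,\tau]$ shows that a record has $Q(\tau)\ge Q^*-a/2-R/\sigma$. Let $A_\sigma$ be the event that no two records differ by an amount in $[\eta,3-\eta]$. It holds once $\sigma\ge2R/a$, so $P(A_\sigma)\to1$ as $\sigma\to\infty$.

On $A_\sigma$ the records form groups of diameter at most $\eta$, separated by more than $3-\eta$. Let $y_j$ be the largest value of $X$ on the $j$th group. The time $\tau_1$ is a record. If it lies in group $j$, Lemma 1(a) gives $W\ge y_j-\tau_0\ge0$. So $\epsilon<1$ is possible only if $\tau_0\in(y_j-2,y_j]$ for some $j$.

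Since $X(\tau)-\tau$ is bounded, these values of $\tau_0$ have upper density at most $2/(3-\eta)$. Average over $\tau_0\in[0,Y]$ and let $Y\to\infty$. Fatou's lemma gives

$$P_\beta(\epsilon<1)\le\frac{2}{3-\eta}+1-P(A_\sigma).$$

Now let $\sigma\to\infty$ and then $\eta\to0$.

(b) Use Eq. (2). The range $\Omega$ of a Brownian bridge has a finite second moment, and $P(\Omega\le x)>0$ for every $x>0$.

(c) Let $\omega$ be the modulus of continuity of $Q_2$. Covering one period by intervals of length $d\le\Gamma_2$ and using the fourth-moment maximal inequality on each gives $P(\omega(d)>x)\le Cd/x^4$.

Put $R=\lfloor z/4\rfloor$. By Dirichlet's theorem some $k\le R$ has $k\Gamma_1$ within $\Gamma_2/R$ of a multiple of $\Gamma_2$. Lemma 1(b) then gives $W\le z/2+\sigma\omega(\Gamma_2/R)$. Therefore $P_\beta(W>z)\le C\sigma^4z^{-5}$. ∎

### C. Algorithm

Place $N\ge2$ rods with masses $m_i$, velocities $v_i$ and temperatures $T_i\ge0$ on a ring. Bond $i$ joins rods $i$ and $i+1$. It has gap $g_i\ge0$, approach speed $u_i=v_i-v_{i+1}$, reduced mass $\mu_i$ and length ratio $\gamma_i\le1$. The gaps add up to $L>0$. The dynamics repeats the following steps.

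1. The rods move freely, with $\dot T_i=-\nu T_i$ and $\nu\ge0$, until some bond has $g_i=0$ and $u=u_i>0$. Ties are broken by any fixed rule.
2. With $T=(T_i+T_{i+1})/2$, a value $\epsilon$ is drawn from the law $P_\beta$ of that bond.
3. The impulse $J=\mu_i(1+\epsilon)u$ is transferred from rod $i$ to rod $i+1$.
4. Both temperatures are set to $T+(1-\epsilon^2)\mu_iu^2/(4N_{\rm mod})$, where $N_{\rm mod}\ge1$ is the number of modes per rod.

The masses are arbitrary. This covers both masses proportional to length and the equal-mass velocity update printed in I.

A very large $\epsilon$ could make the new temperature negative, a case that I leaves unspecified. We then lower $\epsilon$ to the value that makes the temperature zero. That value is at least 1, so $\epsilon>0$, Eq. (2) and Lemma 2 remain valid.

We work in the frame of zero total momentum. Let $K$ be the translational energy, $U=N_{\rm mod}\sum_iT_i$ the vibrational energy, and $H=K+U$. Collisions conserve $H$, and

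$$\dot H=-\nu U,\qquad K_{\rm before}-K_{\rm after}=\tfrac12Ju(1-\epsilon). \tag{3}$$

Finally, define

$$M=\sum_im_i,\qquad \mu_0=\min_i\mu_i,\qquad \delta_0=\frac{4\mu_0}{NM}.$$

## III. Absence of inelastic collapse

In this section $P_\beta$ may be any family of laws on $[0,\infty)$, possibly different for each bond.

**Theorem 1.** *Suppose that for some $\delta\in(0,\delta_0)$ every bond satisfies*

$$\liminf_{\beta\to0}P_\beta(\epsilon\ge1-\delta)>0. \tag{4}$$

*Then, for every $\nu\ge0$ and every initial state, almost surely only finitely many collisions occur in each bounded time interval. In particular, this holds for any number of elastic rods of any lengths and masses.*

The last sentence follows from Lemma 2(a). The dependence of $\delta$ on $N$ cannot be removed, since any constant $\epsilon<1$ allows collapse for large $N$ [6].

### A. Isolated blocks

**Impulse budget.** A *block* $B$ consists of consecutive rods, relabelled $1,\dots,n$, with $2\le n\le N$. It is *isolated* while its outer bonds do not collide. These two bonds coincide if $n=N$.

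Let $v_B$ be the centre-of-mass velocity of the block. We use the partial momenta, which are familiar from collision counting on the line [17]:

$$e_i=\sum_{j\le i}m_j(v_j-v_B),\qquad e_0=e_n=0 .$$

A collision on the inner bond $i$ lowers $e_i$ by $J$ and leaves the other $e_j$ unchanged. If $K_B$ is the kinetic energy of the block in its own frame, then

$$u_i=\frac{e_i}{\mu_i}-\frac{e_{i-1}}{m_i}-\frac{e_{i+1}}{m_{i+1}},\qquad e_i^2\le\tfrac12MK_B . \tag{5}$$

The inequality follows by applying Cauchy–Schwarz on both sides of the bond. Since $K_B\le H$ and $H$ never increases, the impulses inside a block during a period of isolation satisfy

$$\sum J\le N\sqrt{2MH}, \tag{6}$$

with $H$ taken at the start of the period.

**Freezing.** We say that a block *freezes* if it is eventually isolated, undergoes infinitely many collisions, and $K_B\to0$. This may take finite or infinite time.

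Fix $0<\delta<\delta_0$ and $p>0$. Call a collision *favourable* if, given the past, it has $\epsilon\ge1-\delta$ with probability at least $p$.

**Lemma 3.** *Almost surely, no block freezes through collisions that are all favourable from some point on.*

*Proof.* Let $\mathcal F_k$ be the history of the first $k$ collisions of the gas. Fix $B$ and $k_0$. Let $A$ be the event that $B$ is isolated after step $k_0$, that its later collisions are all favourable, and that it freezes. There are countably many such events, so it suffices to show $P(A)=0$.

Take $k\ge k_0$, and let $\bar e_i$ and $\bar K$ be the values of $e_i$ and $K_B$ after step $k$. On $A$ we have $\bar K>0$, and each $e_i$ decreases to zero. Hence $0\le e_i\le\bar e_i$ from then on, and the remaining impulses on bond $i$ add up to $\bar e_i$. By Eq. (5), $u_i\le\bar e_i/\mu_i$.

Call a later collision on bond $i$ *hard* if $u\ge\delta\bar e_i/\mu_i$. It has $J\ge\delta\bar e_i$, so on $A$ there are at most $n_*=\lfloor N/\delta\rfloor$ hard collisions.

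Suppose that all of them have $\epsilon\ge1-\delta$. Then every later collision on bond $i$, hard or not, satisfies $u(1-\epsilon)\le\delta\bar e_i/\mu_i$. By Eqs. (3) and (5), the total loss of $K_B$ is at most

$$\delta\sum_i\frac{\bar e_i^{\,2}}{2\mu_i}\le\frac{\delta}{\delta_0}\bar K<\bar K .$$

This contradicts $K_B\to0$. So on $A$, one of the first $n_*$ hard collisions is favourable and yet has $\epsilon<1-\delta$.

Whether a collision is hard or favourable is known before its $\epsilon$ is drawn. Successive conditioning therefore gives

$$P(A\mid\mathcal F_k)\le1-p^{n_*}\qquad\text{for all }k\ge k_0 .$$

By Lévy's zero–one law [18], $P(A\mid\mathcal F_k)$ converges almost surely to the indicator of $A$. Thus $P(A)=0$. ∎

### B. Collapsing clusters

*Proof of Theorem 1.* Suppose that the collision times accumulate at $t^*<\infty$. We show that some block freezes and that its collisions have $\beta\to0$. By Eq. (4) they are then eventually favourable for a fixed $p$, and Lemma 3 finishes the proof.

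**Velocities.** The velocities are bounded, so the gaps converge as $t\to t^*$. Their limits add up to $L$, so some bond collides only finitely often. Hence there is an eventually isolated block $B$ whose inner bonds all collide infinitely often.

By Eq. (6) its impulses are summable, and its velocities converge. Along the collisions of each inner bond, $u\le J/\mu_0\to0$. Therefore all inner $u_i$ tend to zero, and $B$ freezes.

**Temperatures.** During isolation the energy $H_B=K_B+N_{\rm mod}\sum_{i\in B}T_i$ is conserved in collisions and obeys $\dot H_B\ge-\nu H_B$. It therefore stays above a positive constant up to $t^*$. Since $K_B\to0$, there is $\theta>0$ with $\max_BT_i\ge\theta$ at all late steps.

Apart from averaging, the temperatures change by damping and by the last term in step 4. That term has modulus at most $CJ$. Choose a late step after which all these changes add up to less than $2^{-n}\theta$.

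Start a set $S$ with one rod that has $T_i\ge\theta$ at this step. Whenever a member of $S$ collides with a rod outside $S$, add that rod. Averaging within $S$ does not lower $\min_ST_i$, and each enlargement at most halves it. All inner bonds collide again, so $S=B$ after $n-1$ enlargements. From then on,

$$\min_BT_i\ge2^{-(n-1)}\theta-2^{-n}\theta>0 .$$

Together with $u\to0$, this gives $\beta\to0$. ∎

### C. Detailed balance

The authors of I asked which of their findings survive if the microscopic law is replaced by one restricted only by detailed balance. Detailed balance means that the joint measure $e^{-\beta}d\beta\,P_\beta(d\epsilon)$ of $\beta$ and $\beta'=\epsilon^2\beta$ is symmetric. One regularity assumption is enough to exclude collapse.

**Corollary.** *If $P_\beta$ obeys detailed balance and converges weakly on $[0,\infty]$ as $\beta\to0$, then collapse has probability zero for every $N$.*

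*Proof.* Let $P_0$ be the limit, and suppose that $P_0(\epsilon\ge r)=0$ for some $r<1$. Then $P_\beta(\epsilon\ge r)\to0$. So the set $\{\beta\le b,\ \beta'<r^2\beta\}$ has measure $b(1-o(1))$ as $b\to0$. Its mirror image lies in $\{\beta\le r^2b\}$, which has measure at most $r^2b$. This contradicts the symmetry.

Hence $P_0(\epsilon>1-\delta)>0$ for every $\delta>0$, and weak convergence gives Eq. (4). ∎

## IV. Damped internal modes

We return to the law of Sec. II and take $\nu>0$.

### A. Upper bound on the energy

Damping acts only on energy that stays in the vibrations, and a rapid series of collisions might return that energy at once. The next lemma limits this effect, regardless of the number of collisions.

**Lemma 4.** *Let $a>0$. Start from a state with $H\le h$ and consider a time window of length $\Delta<(L/N)\sqrt{\mu_0/2h}$. With probability at least $p(a)>0$, the collisions with $\epsilon>1$ in this window raise $K$ by at most $ah$ in total. The constant $p(a)$ does not depend on $h$, $\Delta$ or the state.*

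*Proof.* All $|u_i|$ are at most $\sqrt{2h/\mu_0}$, so the largest gap stays open. The whole chain is thus an isolated block. Choose units with $h=1$. Equation (6) gives $\sum J\le\Lambda:=N\sqrt{2M}$.

A collision raises $K$ by at most $J^2/(2\mu_0)$. So the collisions with $J\le\eta:=2\mu_0a/\Lambda$ contribute at most $a$ in total. Call a collision *bad* if $J>\eta$ and $\epsilon>1$, and let $\pi$ be its conditional probability of being bad.

Since $T\le1$, we have $\beta\ge\mu_0u^2/2$. Lemma 2(c) with $z=\eta/(\mu_iu)$ gives $\pi\le C_1u$. This bound also holds for $z<4$ if $C_1$ is large enough. If $u\ge1/(2C_1)$, then $\beta$ is bounded below, and Lemma 2(b) bounds $1-\pi$ from below. (For $\gamma_i=1$ we have $\pi=0$.) Together these give $1-\pi\ge e^{-C_2u}$ for all $u$.

Consequently

$$\mathbf 1\{\text{no bad collision so far}\}\,\exp\Big(C_2\sum u\Big)$$

is a submartingale, where the sum runs over the collisions so far in the window. It starts at 1 and is bounded by $e^{C_2\Lambda/\mu_0}$. The probability of no bad collision is therefore at least $e^{-C_2\Lambda/\mu_0}$. ∎

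**Theorem 2.** *Let neighbouring rods have different lengths, and let $H(0)\le H_0$. There are $C,c>0$, depending only on the parameters of the model and on $H_0$, such that*

$$P\big(H(t)>z^2/t^2\big)\le Ce^{-cz}\qquad\text{for all }t,z>0. \tag{7}$$

*In particular $\langle K(t)\rangle\le\langle H(t)\rangle\le C/t^2$, and almost surely $H(t)=O\big(t^{-2}(\ln\ln t)^2\big)$.*

This covers the alternating chains simulated in I.

*Proof.* We first show that there are $\rho<1$ and $p>0$ with the following property. From any state with $H=h\in(0,H_0]$, the energy falls to $\rho h$ within time $C/\sqrt h$ with probability at least $p$.

If $U<h/2$, then $K>h/2$. The total momentum vanishes, so the largest and smallest velocities differ by at least $\sqrt{h/M}$. Some bond therefore has $u_i\ge\sqrt{h/M}/N$.

Collisions on other bonds can only increase $u_i$. So this bond collides within time $C/\sqrt h$, at a value of $\beta$ that is bounded below. By Lemma 2(b), it has $\epsilon\le(1+\gamma_i)/2<1$ with probability bounded below. On this event $U\ge ah$ just after the collision, for a constant $a\in(0,1/2]$. If $U\ge h/2$ initially, this inequality holds from the start.

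Now apply Lemma 4 with $a/2$ in place of $a$ and

$$\Delta=\min\Big\{\frac1\nu,\ \frac{L}{2N}\sqrt{\frac{\mu_0}{2H_0}}\Big\}.$$

On the event of that lemma there are two possibilities. Either damping removes at least $ah/4$ during the window, or $U\ge ah/4$ throughout and damping removes at least $\nu\Delta ah/4$. The claim follows with $\rho=1-\nu\Delta a/4$.

Put $h_j=\rho^jH_0$, and let $\mathcal T_j$ be the first time with $H\le h_j$. Repeating the trial at each level shows that $\sqrt{h_j}\,\mathcal T_j$ is stochastically dominated by

$$C\sum_{i=1}^j\rho^{(j-i)/2}Z_i,$$

where the $Z_i$ are independent geometric variables with success probability $p$. The weights have a bounded sum. Convexity of the exponential thus gives $\langle\exp(c\sqrt{h_j}\,\mathcal T_j)\rangle\le C$, uniformly in $j$.

Equation (7) is trivial if $z^2/t^2\ge H_0$. Otherwise choose $j$ with $\rho z^2/t^2<h_j\le z^2/t^2$. The event in Eq. (7) implies $\mathcal T_j>t$, and Markov's inequality applies.

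Integration over $z$ gives the bound on the mean. The almost sure bound follows from the Borel–Cantelli lemma at the times $t=2^k$ and the monotonicity of $H$. ∎

### B. Sharpness of the exponent

**Theorem 3.** *Let $K(0)>0$. Almost surely, either*

$$\limsup_{t\to\infty}t^2K(t)\ge\frac{\mu_0L^2}{2N^2}, \tag{8}$$

*or some bond stops colliding and the whole chain freezes in infinite time. If $\gamma_i>1-\delta_0$ for all $i$, the second case has probability zero.*

For $1-\delta_0<\gamma_i<1$, Theorems 2 and 3 together give

$$\limsup_{t\to\infty}\frac{\ln K(t)}{\ln t}=-2\qquad\text{almost surely}.$$

*Proof.* Suppose that every bond collides at arbitrarily late times. At any time $s$ pick a bond with $g_i\ge L/N$. Its approach speed can only increase until its next collision, at a time $t>s$. Just before $t$ we therefore have $u_i\ge L/(Nt)$. Since $K\ge\mu_0u_i^2/2$, Eq. (8) follows.

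Otherwise the whole chain is eventually isolated, and its velocities converge by Eq. (6). The gaps are bounded, so the limiting velocities are equal and $K\to0$. The number of collisions cannot be finite, because $K(0)>0$ and every collision leaves $K>0$ by Lemma 1(c). Thus the chain freezes.

If all $\gamma_i>1-\delta_0$, choose $\delta<\delta_0$ with $1-\delta<\min_i\gamma_i$. By Lemma 2(a) and (b), there is $p>0$ for which every collision is favourable. Lemma 3 then excludes freezing. ∎

### C. Failure of a pointwise law

Consider three rods with lengths and masses proportional to $(1,\gamma,1)$, where $\gamma=1/10$. Bond 3 joins the two long rods and is elastic. Use units with $L=\nu=m_1=1$.

**Theorem 4.** *Let $h_0$ be sufficiently small. If initially $g_1+g_2\le h_0^{1/4}$ and $H\le h_0$, then*

$$P\Big(\liminf_{t\to\infty}t^2H(t)=0\Big)\ge1-C\sqrt{h_0}.$$

The gas runs through cycles. A tight cluster expands, the elastic bond reverses the expansion, and a new collapse begins. We prove the theorem by following one cycle and then iterating.

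**Expansion.** Measure time from an instant at which $g_1+g_2\le h^{1/4}$ and $H\le h\le h_0$. Let $x_i$ be the positions of the equivalent point particles relative to their centre of mass, so that $x_{i+1}-x_i=g_i$ for $i=1,2$. We add a vibrational term to the dispersive functional used for hard spheres [19]:

$$\Phi=\sum_im_i(x_i-tv_i)^2+2t^2U .$$

Collisions on bonds 1 and 2 conserve $\sum m_ix_iv_i$ and $H$, and hence $\Phi$. Between collisions, $\dot\Phi=(4t-2t^2)U$. Until bond 3 collides we therefore have $\Phi\le\Phi(0)+3h\le C\sqrt h$. This gives

$$|g_i+tu_i|\le Ch^{1/4}\quad(i=1,2),\qquad t^2U\le C\sqrt h .$$

If bond 3 collides, with speed $V$, then $g_1+g_2=1$ and $tV=1+O(h^{1/4})$. The collision maps $(u_1,u_2)$ to $(-u_2,-u_1)$. Just after it,

$$u_1+u_2=V,\qquad u_1,u_2\ge-Ch^{1/4}V,\qquad U\le C\sqrt h\,V^2 . \tag{9}$$

In particular $cV^2\le H\le CV^2$, and the expansion lasted at most $C/V$.

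**Contraction.** Start from Eq. (9). Let $a_j$ and $a_j'=\gamma a_j+\xi_j$ be the incoming and outgoing speeds of the following collisions on bonds 1 and 2. Each raises the approach speed of the other bond by $a_j+\xi_j/(1+\gamma)$. Thus

$$a_2=V+\frac{\xi_1}{1+\gamma},\qquad a_{j+1}=a_j+\frac{\xi_j}{1+\gamma}-a'_{j-1}\quad(j\ge2).$$

Call the first collision *quiet* if $|\xi_1|\le V/100$, and a later one quiet if $|\xi_j|\le a_j/100$. By Lemma 2(b), the conditional probability of $|\xi_j|>x$ is at most $CT/x^2$.

For small $h_0$ we have $a_1\le1.1V$. A quiet first collision then gives $0.99V\le a_2\le1.01V$ and $a_1'\le a_2/7$. As long as the collisions are quiet, induction gives

$$a_j'\le a_{j+1}/7,\qquad 0.84\,a_j\le a_{j+1}\le1.01\,a_j\qquad(j\ge2).$$

For $j\ge3$ we also have $a'_{j-1}\ge0.089\,a_j$, and so $a_{j+1}\le0.93\,a_j$.

Since $a_{j+1}>a_j'$, the gap $g_3$ keeps growing and bonds 1 and 2 alternate. Let $\ell_j$ be the value of $g_1+g_2$ at collision $j$. The next flight lasts $\ell_j/a_{j+1}$, and $\ell_{j+1}\le\ell_j/7$. Hence any number $n$ of quiet collisions takes time at most $C/V$ and leaves $K\le C(0.93)^{2n}V^2$.

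**Recurrence.** Let $s_k$ be the time of the $k$th collision of bond 3 and $h_k=H(s_k)$, for $k\ge1$, and put $s_0=0$. Call this collision *regular* if Eq. (9) holds with $h=h_{k-1}$ and $s_k-s_{k-1}\le C/\sqrt{h_k}$. The first one is regular if it occurs.

After a regular collision, at most $C\ln(1/h_k)$ quiet collisions are needed to reach $\ell_j\le h_k^{1/4}$. The first of these fails to be quiet with probability at most $C\sqrt{h_{k-1}}$. Each later one follows a flight of duration at least $ch_k^{-1/4}$. It therefore has $T\le\exp(-ch_k^{-1/4})$, while $a_j\ge h_k^C$.

The total failure probability is thus at most $C\sqrt{h_{k-1}}$. If there is no failure, the expansion estimate applies with $h=h_k$, and the next collision of bond 3 is regular if it occurs.

**Drops in energy.** Fix $\kappa\in(0,1)$ and consider a regular collision with $h_k$ small enough, depending on $\kappa$. Choose $n\ge2$, independent of $k$, so that $n$ quiet collisions leave $K\le\kappa h_k/3$.

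These $n$ collisions are all quiet with probability bounded below. For the first this was just shown. For the others it follows from Lemma 2(b), because $T\le CV^2$ and $a_j\ge c(0.84)^nV$.

Next apply Lemma 4 with $a=\kappa/3$ and $\Delta=\ln(3/\kappa)$. Bond 3 stays open during this window. On the event of the lemma, $K\le2\kappa h_k/3$ throughout, and $\dot H=-(H-K)$ gives $H\le\kappa h_k$ at the end.

So, with conditional probability at least some $p_\kappa>0$, the energy drops to $\kappa h_k$ before bond 3 collides again. It does so by the time $s_k+C/\sqrt{h_k}$, where $C$ does not depend on $\kappa$.

**Completion of the proof.** Let $R_k$ be the event that the first $k$ collisions of bond 3 occur and are regular. Taking $\kappa=1/4$, we find on $R_k$, for $k\ge1$,

$$\Big\langle\sqrt{h_{k+1}/h_k}\;\mathbf 1_{R_{k+1}}\,\Big|\,\text{history up to }s_k\Big\rangle\le1-\tfrac12p_{1/4}. \tag{10}$$

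Hence $\sum_k\langle\sqrt{h_k}\,\mathbf 1_{R_k}\rangle\le C\sqrt{h_0}$. Summing the failure probabilities shows that all collisions of bond 3 are regular with probability at least $1-C\sqrt{h_0}$. We distinguish two cases on this event.

Suppose there are infinitely many of them. Then $h_k\to0$ almost surely. The variables $Y_k=s_k\sqrt{h_k}$ obey $Y_{k+1}\le Y_k\sqrt{h_{k+1}/h_k}+C$. By Eq. (10), $\langle Y_k\mathbf 1_{R_k}\rangle$ is bounded. Fatou's lemma then gives an integer $y$ with $Y_k\le y$ for infinitely many $k$.

By the conditional Borel–Cantelli lemma [18], a drop by the factor $\kappa$ follows infinitely many of these $k$. At the end of each such drop, $t^2H\le\kappa(y+C)^2$. Letting $\kappa\to0$ along a sequence proves the assertion in this case.

Suppose instead that bond 3 collides only finitely often. From some time on, $I=\sum m_ix_i^2$ is bounded, has a continuous derivative and obeys $\ddot I=4K$. Thus $\dot I\le0$, and integration by parts gives $\int^\infty tK\,dt<\infty$. The formula for $\dot\Phi$, together with $\Phi\ge0$, gives $\int^\infty t^2U\,dt<\infty$. Hence $\int^\infty tH\,dt<\infty$, and again $\liminf t^2H=0$. ∎

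## V. Conclusion

The suppression of inelastic collapse observed in I holds for every finite system and every initial state, with or without damping. It depends on one feature of the collision law: slow collisions must have a fixed chance of being nearly elastic. Elastic rods have this property, and so does every law with detailed balance and a high-temperature limit.

The second observation of I holds as an upper bound. With damping and unequal neighbours, the mean energy is $O(t^{-2})$ at any inelasticity, and the exponent is attained when the inelasticity is weak. The three-rod ring shows that the model does not in general obey $E(t)\propto t^{-2}$ along individual trajectories.

Two questions remain open. We have not excluded freezing in infinite time for strongly inelastic chains; this case includes convergence to the single cluster reported in Ref. [4]. We also do not know whether the drops of Theorem 4 recur forever in long alternating chains. For the damped systems simulated in I, our results therefore give the absence of collapse and the upper bound, but no lower bound on the energy.
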